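\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[$C^0$-continuous quasimorphisms on quadrics]{$C^0$-continuous quasimorphisms on quadrics via a slow Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

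\begin{abstract}
We give a short proof of Kawamoto's theorem that the Hamiltonian diffeomorphism group of the quadric $Q^n$ carries a non-trivial homogeneous quasimorphism which is $C^0$-continuous and Hofer Lipschitz. To distinguish the two Entov--Polterovich quasimorphisms, we apply the triangle inequality to the $n$-th quantum power of the hyperplane class, for one explicit Hamiltonian whose $1$-periodic orbits are all constant. This replaces the Lagrangian tori, toric degenerations, superpotentials and changes of coefficient field of the earlier proofs. The argument is the same for every $n\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function $\mu\colon G\to\R$ on a group is a \emph{quasimorphism} if its defect
\[
\Delta(\mu):=\sup_{f,g\in G}|\mu(fg)-\mu(f)-\mu(g)|
\]
is finite. It is \emph{homogeneous} if moreover $\mu(f^k)=k\mu(f)$ for all $f\in G$ and $k\in\Z$.

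Let $(M,\omega)$ be a closed monotone symplectic manifold. Entov--Polterovich \cite{EP03} showed that when the even quantum homology of $M$ is a direct sum of fields, each summand yields a homogeneous quasimorphism on the universal cover $\tHam(M)$ of the group of Hamiltonian diffeomorphisms. These quasimorphisms are Lipschitz for the Hofer metric. Even when they descend to $\Ham(M)$, they fail to be $C^0$-continuous \cite{EPP12}. Kawamoto \cite{Kaw22a} discovered that the difference of two of them always descends and is $C^0$-continuous. One is then left with the problem of showing that a difference is non-zero. Our purpose is to give a simple way of doing so for quadrics, together with a short proof of the continuity.

\section{Main result}

\subsection{Homogeneous quasimorphisms}

The following was asked for $M=S^2$ by Entov--Polterovich--Py \cite{EPP12}, and extended to other closed symplectic manifolds in \cite{Kaw22a}.

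\begin{question}
Does $\Ham(M)$ carry a non-trivial homogeneous quasimorphism that is both $C^0$-continuous and Hofer Lipschitz?
\end{question}

For $S^2$ the answer is now known to be positive \cite{CGHMSS22}. We are concerned with the quadric
\[
Q^n:=\{[z_0:\dots:z_{n+1}]\in\C P^{n+1} : z_0^2+\dots+z_{n+1}^2=0\},\qquad n\geq2.
\]
Its symplectic form $\omega$ is the Fubini--Study form for which lines have area $1$. Thus $\int_{Q^n}\omega^n=2$ and $c_1=n[\omega]$.

\begin{theo}[Kawamoto]\label{main}
For every $n\geq2$ there is a non-trivial homogeneous quasimorphism
\[
\mu\colon\Ham(Q^n)\to\R
\]
which is continuous for the $C^0$-topology and Lipschitz for the Hofer metric.
\end{theo}

The cases $n=2,4$ form the main theorem of \cite{Kaw22a}, and the remaining ones were added in \cite{Kaw24}. As in those papers, $\mu$ is the difference $\zeta_+-\zeta_-$ of the two Entov--Polterovich quasimorphisms of $Q^n$. We review the earlier work that bears on the inequality $\zeta_+\neq\zeta_-$.

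\begin{enumerate}
\item \textit{Symplectic field theory}: For $n=2$, Eliashberg--Polterovich \cite{EliP10} outlined a proof based on a spectral sequence that starts at the homology of the loop space of $S^2$.

\item \textit{Disjoint Lagrangians}: The proofs in \cite{Kaw22a,Kaw24} use two disjoint Lagrangians with non-zero Floer cohomology. One is always a torus, whose superpotential is computed through a toric degeneration; for $n=2,4$ see \cite{FOOO12,NNU10}. The other is a sphere or, for $n=4$ in \cite{Kaw22a}, a non-torus Gelfand--Cetlin fiber \cite{NU16}. Spectral invariants over two coefficient fields are then compared.

\item \textit{Relative symplectic cohomology}: Jo--Kang \cite{JK26} recently computed the relative symplectic cohomology of the circle bundles around a symplectic divisor. Under a non-nilpotency condition in the quantum cohomology of the divisor, they deduce that the bundle of critical radius is heavy. This bundle can play the role of the torus. The computation involves a classification of Floer cylinders.
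\end{enumerate}

\subsection{Strategy of the proof and structure of the paper}

Section \ref{prelim} lists all the results that we quote. They are the standard properties of spectral invariants, the quantum homology ring of $Q^n$, the Entov--Polterovich construction, and an inequality of Albers. No statement of \cite{Kaw22a,Kaw22b,Kaw24} is assumed. The proof itself has two parts.

Part 1 (Section \ref{part1}) shows that $\mu$ descends and is continuous. The ideas here are not ours. Passing to $\phi\times\phi^{-1}$, exchanging the factors locally and composing with the flow of a small Morse function is the method of Buhovsky--Humili\`ere--Seyfaddini \cite{BHS21}, which builds on \cite{Sey13}. The use of the index in the monotone case is from \cite{Kaw22b}. Since any bound on $\mu$ near the identity will do, we can fix the auxiliary data once and for all, and the argument fits on a page.

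Part 2 (Section \ref{part2}) contains the new step. The class $h$ of a hyperplane section $D$ satisfies $h^n=4q\,e_+$, where $q$ is the quantum variable and $e_+$ is the idempotent defining $\zeta_+$. The triangle inequality for the spectral invariants $\rho$ therefore gives
\[
\zeta_+(H)\leq\rho(H,h)+\frac1n
\]
for every autonomous $H$. The right-hand side sees the flow only up to time $1$. We write down a function $H$ which is $0$ on $D$, is almost $1$ on a Lagrangian sphere, and is \emph{slow}: it has no non-constant closed orbit of period at most $1$. Then $\rho(H,h)=0$, so $\zeta_+(H)\leq1/n$, while the sphere forces one of $\zeta_\pm(H)$ to be almost $1$.

Section \ref{variant} is a complement. It shows that for even $n\geq4$ one can do without Albers's inequality, and hence without any Lagrangian Floer theory.

\section{Preliminaries}\label{prelim}

Fix $n\geq2$ and write $Q:=Q^n$. In this section $M$ is either $Q$ or $(Q\times Q,\omega\oplus\omega)$. In both cases $M$ is simply connected, $c_1=n[\omega]$ and $\omega(\pi_2(M))=\Z$.

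\subsection{Hofer and $C^0$ topologies}

A Hamiltonian $H\colon\R/\Z\times M\to\R$ defines an element $\wt\phi_H\in\tHam(M)$ with endpoint $\phi_H\in\Ham(M)$. In general, dropping a tilde means taking the endpoint. With $\osc:=\max-\min$, put
\[
\|\wt\phi\|:=\inf\Big\{\int_0^1\osc H_t\,dt : \wt\phi_H=\wt\phi\Big\}.
\]
Then $\|\wt\psi^{-1}\wt\phi\|$ is a bi-invariant pseudo-metric on $\tHam(M)$. Its infimum over the lifts of $\phi$ and $\psi$ is the Hofer distance between $\phi$ and $\psi$.

The $C^0$-topology on $\Ham(M)$ is that of uniform convergence. Composition and inversion are continuous for it.

\subsection{Quantum homology of quadrics}

Let $\Lambda:=\C((q))$ with $\deg q=-2n$, and let $QH(M):=H_*(M;\C)\otimes\Lambda$ with the quantum product. Its unit is $1=[M]$. Consider the disjoint submanifolds
\[
D:=Q\cap\{z_0=0\},\qquad S:=\{[i:u] : u\in\R^{n+1},\ |u|=1\}
\]
of $Q$, and put $h:=[D]$. The submanifold $S$ is a Lagrangian $n$-sphere. For even $n$ it has self-intersection $\pm2$ and spans the primitive homology of $Q$.

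By Beauville \cite{Bea95}, the $\Lambda$-algebra $QH(Q)$ is generated by $h$, with the relation
\[
h^{n+1}=4q\,h,
\]
and, when $n$ is even, by the further class $[S]$, with the relations
\[
h\,[S]=0,\qquad [S]^2=\pm(h^n-4q).
\]
(For $Q^2=S^2\times S^2$ these follow at once from $A^2=B^2=q$, $h=A+B$ and $[S]=\pm(A-B)$, where $A,B$ are the classes of the factors.) Consequently
\begin{equation}\label{idem}
e_+:=\frac{h^n}{4q},\qquad e_-:=1-e_+
\end{equation}
are complementary idempotents, homogeneous of degree $2n$. The summand $e_+QH(Q)$ is $\Lambda[x]/(x^n-4q)$. The summand $e_-QH(Q)$ is $\Lambda$ for odd $n$ and $\Lambda[x]/(x^2\pm4q)$ for even $n$. Both are fields, by Eisenstein's criterion.

\subsection{Hamiltonian spectral invariants}

A $1$-periodic orbit $z$ of $H$ with a capping disk $w$ has action $\int_0^1H_t(z(t))\,dt-\int w^*\omega$. We normalize the Conley--Zehnder index so that it is the Morse index at the trivially capped critical points of a $C^2$-small Morse function. Attaching a sphere of area $k$ to $w$ lowers the action by $k$ and the index by $2nk$.

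For a non-zero class $a\in QH(M)$, the spectral invariant $\rho(H,a)\in\R$ is the action level at which $a$ appears in the filtered Floer homology of $H$. We use the following standard facts \cite{Sch00,Oh05}, \cite[Chapter 12]{MS04}. The last one is \cite[Theorem 5.1]{EP09}.

\begin{prop}\label{spec}
Let $a,b$ be non-zero homogeneous classes.
\begin{enumerate}
\item[(P1)] $\int_0^1\min(H_t-G_t)\,dt\leq\rho(H,a)-\rho(G,a)\leq\int_0^1\max(H_t-G_t)\,dt$.

\item[(P2)] If every $H_t$ has mean zero, then $\rho(H,a)$ depends only on $\wt\phi_H$ and $a$. It is then denoted by $\rho(\wt\phi_H,a)$.

\item[(P3)] $\rho(H,\lambda q^ka)=\rho(H,a)-k$ for $\lambda\in\C^*$ and $k\in\Z$. If $a+b\neq0$, then $\rho(H,a+b)\leq\max\{\rho(H,a),\rho(H,b)\}$.

\item[(P4)] If $ab\neq0$, then $\rho(H\#G,ab)\leq\rho(H,a)+\rho(G,b)$, where $(H\#G)_t:=H_t+G_t\circ(\phi_H^t)^{-1}$.

\item[(P5)] $\rho(H,a)$ is the action of a capped $1$-periodic orbit of $H$. If $H$ is non-degenerate, this orbit can be chosen of index $\deg a$.

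\item[(P6)] If $a\in H_*(M;\C)$, then $\rho(0,a)=0$, and for every $F\in C^\infty(M)$,
\[
\lim_{s\to0^+}\frac{\rho(sF,a)}{s}=\inf\{\tau : a\text{ is represented by a cycle in }\{F<\tau\}\}.
\]

\item[(P7)] For $\wt\phi,\wt\psi\in\tHam(Q)$ and $a,b\in QH(Q)$,
\[
\rho(\wt\phi\times\wt\psi,a\otimes b)=\rho(\wt\phi,a)+\rho(\wt\psi,b).
\]
\end{enumerate}
\end{prop}

For Morse $F$, property (P6) expresses the identification of the Floer and Morse complexes of $sF$ for small $s$. It extends to all $F$ by (P1). Properties (P1) and (P2) also give
\begin{equation}\label{lip}
|\rho(\wt\phi,a)-\rho(\wt\psi,a)|\leq\|\wt\psi^{-1}\wt\phi\|.
\end{equation}

\subsection{Quasimorphisms via spectral invariants}

Since $e_\pm$ are the units of the two field summands of $QH(Q)$, the construction of Entov--Polterovich applies to them.

\begin{theo}[\cite{EP03}]\label{EP}
The functions $\rho(\,\cdot\,,e_\pm)$ are quasimorphisms on $\tHam(Q)$. Hence
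\[
\zeta_\pm(\wt\phi):=\lim_{k\to+\infty}\frac{\rho(\wt\phi^k,e_\pm)}{k}
\]
are homogeneous quasimorphisms, and $\zeta_\pm-\rho(\,\cdot\,,e_\pm)$ are bounded.
\end{theo}

We put $\mu:=\zeta_+-\zeta_-$. For an autonomous Hamiltonian $H$, the sequence $\rho(kH,e_\pm)$ is subadditive by (P4), and we write
\begin{equation}\label{fekete}
\zeta_\pm(H):=\lim_{k\to+\infty}\frac{\rho(kH,e_\pm)}{k}=\inf_{k\geq1}\frac{\rho(kH,e_\pm)}{k}.
\end{equation}
This number is $\zeta_\pm(\wt\phi_H)$ plus the mean of $H$. In particular $\mu(\wt\phi_H)=\zeta_+(H)-\zeta_-(H)$, and $\zeta_\pm(m-H)=m-\zeta_\pm(H)$ for every constant $m$.

\subsection{Albers's inequality}

\begin{theo}[\cite{Alb05,LZ18}]\label{albers}
Let $L\subset M$ be a closed connected spin monotone Lagrangian whose minimal Maslov number exceeds $\dim L+1$. Then $\rho(H,1)\geq\min_LH$ for every $H\in C^\infty(M)$.
\end{theo}

With complex coefficients, this is the Lagrangian control property \cite[Theorem 2]{LZ18} combined with the module inequality \cite[Proposition 4]{LZ18} for the two units. These require the unit of the Lagrangian quantum homology of $L$ to be non-zero. Under our hypothesis that is automatic, because the chain complex has no generator in degree $\dim L+1$.

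The theorem applies to $S\subset Q$, an example already considered in \cite{EP09}. Indeed, $S$ is spin and simply connected. So $\pi_2(Q)\to\pi_2(Q,S)$ is onto, and $S$ is monotone with minimal Maslov number $2n>n+1$.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}--Part 1}\label{part1}

In this part we prove everything except non-triviality.

\begin{theo}\label{cont}
The homogeneous quasimorphism $\mu$ descends to $\Ham(Q)$, where it is $C^0$-continuous and Hofer Lipschitz.
\end{theo}

The main point is the following bound.

\begin{prop}\label{bounded}
There are a $C^0$-neighborhood $\mathcal U$ of $\id$ in $\Ham(Q)$ and a constant $C$ such that $|\mu(\wt\phi)|\leq C$ for every $\wt\phi\in\tHam(Q)$ with endpoint in $\mathcal U$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{bounded}]
We first make two choices on $X:=Q\times Q$.

The map $(x,y)\mapsto(y,x)$ of $\C^n\times\C^n$ is unitary. It is therefore generated by a quadratic Hamiltonian whose flow preserves the balls around $0$. Cutting this Hamiltonian off in the square of a Darboux chart, we get $\wt\sigma\in\tHam(X)$ and an open ball $U\subset Q$ such that $\sigma(x,y)=(y,x)$ on $U\times U$. Take an open ball $V$ with $\overline V\subset U$, and put $B:=V\times V$.

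Next, take a Morse function $F$ on $X$. After composing it with a diffeomorphism, we may assume that all its critical points lie in $B$. Normalize it to have mean zero, and scale it to be $C^2$-small. Then the fixed points of $\phi_F$ are the critical points of $F$, and they are non-degenerate.

For $\wt\phi\in\tHam(Q)$, define
\[
\wt\theta:=\wt\sigma^{-1}\,(\wt\phi\times\id)\,\wt\sigma\,(\id\times\wt\phi^{-1}),\qquad\wt\psi:=\wt\phi_F\,\wt\theta.
\]
If $\phi$ is $C^0$-close to $\id$, then $\phi^{-1}(V)\subset U$, and the four factors of $\theta$ act on $(x,y)\in B$ by
\[
(x,y)\mapsto(x,\phi^{-1}y)\mapsto(\phi^{-1}y,x)\mapsto(y,x)\mapsto(x,y).
\]
Moreover, $\psi\to\phi_F$ uniformly as $\phi\to\id$, and $\phi_F$ has no fixed point in the compact set $X\setminus B$. So there is a $C^0$-neighborhood $\mathcal U$ of $\id$ such that, for $\phi\in\mathcal U$, we have $\theta|_B=\id$ and $\psi$ has no fixed point outside $B$. Assume from now on that $\phi\in\mathcal U$. As $\psi=\phi_F$ on $B$, the fixed points of $\psi$ are the critical points of $F$, and they are non-degenerate.

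Represent $\wt\psi$ by a path $\theta_t$ in the class $\wt\theta$, followed by the flow of $F$. The loops $t\mapsto\theta_t(p)$, for $p\in B$, can be capped continuously in $p$, because $X$ is simply connected and $B$ is contractible. They form a connected smooth family of critical points of the action functional, so they all have the same action $A$. Since $d\theta=\id$ on $B$, the linearized flows along them are loops of symplectic matrices, and by continuity these all have the same Maslov index. Hence the capped orbits of $\wt\psi$ are labelled by a critical point $p$ of $F$ and an integer $k$, and have
\[
\text{action }\ A+F(p)-k,\qquad\text{index }\ I+\ind_F(p)-2nk,
\]
where $A$ and $I$ do not depend on $(p,k)$. As $0\leq\ind_F\leq4n$, the labels $k$ of two orbits of equal index differ by at most $2$. The classes $e_\pm\otimes1$ have the same degree, so (P5) gives
\[
|\rho(\wt\psi,e_+\otimes1)-\rho(\wt\psi,e_-\otimes1)|\leq2+\osc F.
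\]

Deleting the factors $\wt\phi_F$, $\wt\sigma^{-1}$ and $\wt\sigma$ from $\wt\psi$ leaves $\wt\phi\times\wt\phi^{-1}$. By bi-invariance, the Hofer distance between these two elements is at most $\osc F+2\|\wt\sigma\|$. Now (P7) and \eqref{lip} yield
\begin{align*}
|\rho(\wt\phi,e_+)-\rho(\wt\phi,e_-)|
&=|\rho(\wt\phi\times\wt\phi^{-1},e_+\otimes1)-\rho(\wt\phi\times\wt\phi^{-1},e_-\otimes1)|\\
&\leq2+3\osc F+4\|\wt\sigma\|.
\end{align*}
The last expression does not depend on $\wt\phi$. Since $\zeta_\pm-\rho(\,\cdot\,,e_\pm)$ are bounded, the proposition follows.
\end{proof}

The passage from boundedness to continuity is an argument of Shtern \cite{Sht01}.

\begin{proof}[Proof of Theorem \ref{cont}]
Let $\wt\phi,\wt\psi\in\tHam(Q)$ and $k\geq1$. If $\phi^k\psi^{-k}\in\mathcal U$, then
\[
k\,|\mu(\wt\phi)-\mu(\wt\psi)|\leq|\mu(\wt\phi^k\wt\psi^{-k})|+\Delta(\mu)\leq C+\Delta(\mu).
\]
When $\phi=\psi$, this holds for every $k$, so $\mu$ descends to $\Ham(Q)$. For given $\phi$ and $k$, it holds for every $\psi$ that is $C^0$-close enough to $\phi$, so $\mu$ is $C^0$-continuous.

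Finally, $\|\wt\psi^{-k}\wt\phi^k\|\leq k\|\wt\psi^{-1}\wt\phi\|$ by bi-invariance. Thus \eqref{lip} gives $|\mu(\wt\phi)-\mu(\wt\psi)|\leq2\|\wt\psi^{-1}\wt\phi\|$. Taking the infimum over lifts shows that $\mu$ is Hofer Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{main}--Part 2}\label{part2}

Theorem \ref{main} follows from Theorem \ref{cont} and the next statement.

\begin{theo}\label{distinct}
There is a function $H\in C^\infty(Q)$ with $\zeta_+(H)<\zeta_-(H)$. In particular $\mu\neq0$.
\end{theo}

We need two lemmas. The first rests on the well-known description of $Q\setminus D$ as a disk bundle in $T^*S^n$; compare \cite{Bir01,OU16}. Recall that a function is called slow if its flow has no non-constant closed orbit of period at most $1$.

\begin{lemma}\label{function}
For every $m\in(0,1)$ there is a slow smooth function $H\colon Q\to[0,m]$ with $H|_D=0$, with $H|_S=m$, and with no critical point outside $D\cup S$.
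\end{lemma}

\begin{proof}[Proof of Lemma \ref{function}]
Represent the points of $Q$ by vectors $z=x+iy$ with $|z|^2=2$. The equation of $Q$ says that $x,y\in\R^{n+2}$ are orthonormal, and $\omega$ pulls back to $\frac1{2\pi}\sum dx_j\wedge dy_j$. A point of $Q\setminus D$ has a unique such representative with $x_0=0$ and $y_0>0$, namely
\[
x=(0,u),\quad y=\big(\sqrt{1-|v|^2},\,v\big),\qquad|u|=1,\quad u\cdot v=0,\quad|v|<1.
\]
This identifies $Q\setminus D$ with the open unit disk bundle in $T^*S^n$, with $\omega=\frac1{2\pi}\sum du_j\wedge dv_j$ and with zero section $S$.

Let $r:=|v|$. On $\{0<r<1\}$, the Hamiltonian flow of $r$ is the geodesic flow of the unit sphere at speed $2\pi$. All its orbits have minimal period $1$. Furthermore, $r^2=1-|z_0|^2$ extends smoothly to $Q$, with value $1$ on $D$. So for $\varepsilon>0$ the function
\[
H:=f(r),\qquad f(r):=\sqrt{1+\varepsilon^2}-\sqrt{r^2+\varepsilon^2},
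\]
is smooth on $Q$. Choose $\varepsilon$ so that $f(0)=\sqrt{1+\varepsilon^2}-\varepsilon$ equals $m$. Then $H$ attains its minimum $0$ on $D$ and its maximum $m$ on $S$, and its flow fixes these points. For $0<r<1$ we have $0<|f'(r)|<1$. Hence every other point is regular and lies on an orbit of minimal period $1/|f'(r)|>1$.
\end{proof}

The second lemma uses a continuity argument familiar from proofs of energy-capacity inequalities; compare \cite{Sch00,Ush10}.

\begin{lemma}\label{slow}
Let $m\in(0,1)$, and let $K\colon Q\to[0,m]$ be a slow smooth function whose only critical values are $0$ and $m$. If a non-zero class $a\in H_d(Q;\C)$ is represented by a cycle in $K^{-1}(0)$, then $\rho(K,a)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{slow}]
Let $0<s\leq1$. All $1$-periodic orbits of $sK$ are constant, so $\rho(sK,a)\in\Z\cup(sm+\Z)$ by (P5). Also $0\leq\rho(sK,a)\leq sm<1$, by (P1) and $\rho(0,a)=0$. Thus the continuous function $s\mapsto\rho(sK,a)/s$ on $(0,1]$ takes its values in $\{0,m\}$, and is therefore constant. By (P6) it tends to $0$ as $s\to0$.
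\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}]
Take $H$ from Lemma \ref{function} with $m=4/5$. Since $h=[D]$, Lemma \ref{slow} gives $\rho(H,h)=0$. By \eqref{fekete}, then \eqref{idem} and (P3), and then (P4),
\begin{equation}\label{key}
n\,\zeta_+(H)\leq\rho(nH,e_+)=\rho(nH,h^n)+1\leq n\,\rho(H,h)+1=1.
\end{equation}
On the other hand, $1=e_++e_-$. So Theorem \ref{albers} for $S$ and (P3) give
\[
km\leq\rho(kH,1)\leq\max\{\rho(kH,e_+),\rho(kH,e_-)\}
\]
for all $k\geq1$. Hence $\max\{\zeta_+(H),\zeta_-(H)\}\geq m$. As $1/n<m$, we conclude that
\[
\zeta_+(H)\leq\frac1n<\frac45\leq\zeta_-(H).\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{A purely Hamiltonian proof for even $n\geq4$}\label{variant}

Theorem \ref{albers} was used only to bound $\zeta_-(H)$ from below. For even $n\geq4$, and in particular for $Q^4$, a second use of the argument in \eqref{key} can replace it.

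Keep $H$ and $m=4/5$ as above, and let $K:=m-H$. The class $[S]$ is non-zero and $K$ vanishes on $S$, so $\rho(K,[S])=0$ by Lemma \ref{slow}. Since $[S]^2=\pm4q\,e_-$,
\[
2\,\zeta_-(K)\leq\rho(2K,e_-)=\rho(2K,[S]^2)+1\leq2\,\rho(K,[S])+1=1.
\]
Together with \eqref{key}, this gives
\[
\zeta_-(H)=m-\zeta_-(K)\geq\frac45-\frac12>\frac14\geq\frac1n\geq\zeta_+(H).
\]

\begin{remark}
This variant needs $\frac12+\frac1n<m<1$, so it does not cover $n=2$. For $Q^2$, and for odd $n$, we rely on Theorem \ref{albers} as in Section \ref{part2}.
\end{remark}

\end{document}
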